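# A short proof that stable capillary hypersurfaces with planar boundaries are spherical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Souam proved that a compact stable immersed capillary hypersurface supported by a hyperplane is a spherical cap. He also proved an analogue for several hyperplanes and contact angles near $\pi/2$. We prove both theorems at once, directly from the definition of stability, by moving the immersion along a straight line whose direction has trace-free differential. This motion fixes the unit normal, shrinks the area element at every non-umbilic point, and changes the volume only at third order. The argument uses Stokes' theorem once and the expansion of one determinant.

## 1. Statement and background

Let $n\ge2$ and $1\le k\le n+1$. Let $P_1,\dots,P_k\subset\mathbb R^{n+1}$ be hyperplanes with linearly independent unit normals $\mathbf n_1,\dots,\mathbf n_k$. They have a common point, which we take as the origin.

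Let $\Sigma$ be a compact connected orientable $n$-manifold with nonempty boundary $\Gamma_1\sqcup\dots\sqcup\Gamma_k$, where each $\Gamma_i$ is a union of boundary components. Let $\psi:\Sigma\to\mathbb R^{n+1}$ be a smooth immersion with unit normal $N$ and $\psi(\Gamma_i)\subset P_i$. Its shape operator $S$ and mean curvature $H$ are defined by $dN=-d\psi\circ S$ and $nH=\operatorname{tr}S$. The immersion is *capillary*, with contact angles $\theta_i\in(0,\pi)$, if $H$ is constant and
$$\langle N,\mathbf n_i\rangle=\cos\theta_i\quad\text{on }\Gamma_i .$$
Stability is recalled in Section 2. Let $a$ be the unique vector in the span of the $\mathbf n_i$ such that
$$\langle a,\mathbf n_i\rangle=-\cos\theta_i,\qquad i=1,\dots,k .$$

**Theorem (Souam [13]).** *If $\psi$ is a stable capillary immersion and $|a|<1$, then $\psi(\Sigma)$ is part of a round sphere. In particular:*

1. *If $k=1$, every stable capillary immersion is a spherical cap, for every $\theta_1\in(0,\pi)$.*
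2. *For each $k$ there is $\delta>0$, depending only on $P_1,\dots,P_k$, such that every stable capillary immersion with all $|\theta_i-\pi/2|<\delta$ is part of a sphere.*

Statements 1 and 2 are the two theorems of [13]. Neither $\Sigma$ nor its boundary is assumed to be embedded, and $\psi(\Sigma)$ need not lie on one side of the hyperplanes.

### Previous proofs

Barbosa and do Carmo [2] proved that closed stable hypersurfaces of constant mean curvature are spheres. Capillary versions, under embeddedness or convexity assumptions on the boundary, are due to Marinov [10], Choe–Koiso [3], Ainouz–Souam [1] and Li–Xiong [7]. Two methods have been used.

**The index form.** Souam [13] inserts the test function $1+H\langle\psi,N\rangle+\langle a,N\rangle$ of [1, 7] into the second variation formula. He removes a term of unknown sign by using an auxiliary function, the mean curvature of the boundary, a balancing formula and Minkowski's formula on the boundary.

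Guo–Xia [6] extended the half-space theorem to anisotropic energies, which gives another proof of statement 1. Guo–Li–Xia [5] extended it to higher mean curvatures. These arguments also need the second variation formula, a Minkowski formula, Jacobi equations derived from the Codazzi equation, the fact that the conormal is a principal direction, and Robin boundary identities.

**Parallel hypersurfaces.** Wente [15] reproved the theorem of [2] by taking parallel hypersurfaces and dilating them to restore the volume. One expands the area, the volume and the dilation factor to second order and combines the expansions. Choe–Koiso [3] adapted this to wedges by adding a translation by $ta$. They handle the wetted area with tube and balancing formulas and Minkowski's inequality.

Rosales [12] applied Wente's method to anisotropic free boundary hypersurfaces in convex cones, after deriving first and second variation formulas for the anisotropic area. The capillary energy can be rewritten as an anisotropic area [4, 8, 9]. So [12] also gives a route to the Theorem for hypersurfaces inside the convex cone bounded by the $P_i$.

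### What is new

The contribution is a simpler proof, given in Section 3. We retain from the works above the vector $a$, the rewriting of the energy, and Wente's family generated by parallel motion and dilation. The new step is to compute along one particular straight line in that family:
$$\psi+t\,(H\psi+N+a).$$
On this line the area element has no term of order $t$. This single fact shows that the volume is constant up to $O(t^3)$, so the correcting dilation plays no part at second order. The change of energy can then be read off pointwise.

The proof uses no variation formula for the energy, no Laplacian, no Codazzi equation and no curvature identity on the boundary. It assumes no Minkowski or balancing formula. It also avoids the second-order expansions and cancellations of Wente's method.

## 2. Energy, volume and stability

We use the standard definitions for immersions [1, §2.1]. A *variation* is a smooth family of immersions $\psi_t$ with $\psi_0=\psi$ and $\psi_t(\Gamma_i)\subset P_i$. Write $N_t$, $\nu_t$, $dA_t$ and $ds_t$ for the unit normal, exterior conormal, area element and boundary area element of $\psi_t$. Along $\Gamma_i$, let $\bar\nu_t$ be the unit normal of $\psi_t|_{\Gamma_i}$ in $P_i$ for which $(N_t,\nu_t)$ and $(\mathbf n_i,\bar\nu_t)$ have the same orientation.

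The volume $V$ and the wetted areas $W_i$ are the signed quantities swept out by $\Sigma$ and by $\Gamma_i$. Thus they are defined, up to additive constants, by
$$V'(t)=\int_\Sigma\langle\dot\psi_t,N_t\rangle\,dA_t,\qquad W_i'(t)=\int_{\Gamma_i}\langle\dot\psi_t,\bar\nu_t\rangle\,ds_t. \tag{1}$$
The energy is
$$E(t)=\int_\Sigma dA_t-\sum_i\cos\theta_i\,W_i(t).$$
A capillary immersion is *stable* if $E''(0)\ge0$ for every variation along which $V$ is constant. Section 4 matches this with the conventions of [13].

For an embedded drop, the following known formulas are just the divergence theorem for the position field and for the constant field $a$. We include the proof for immersions.

**Lemma.** *Along every variation, with a suitable choice of the additive constants,*
$$V(t)=\frac1{n+1}\int_\Sigma\langle\psi_t,N_t\rangle\,dA_t,\qquad E(t)=\int_\Sigma\bigl(1+\langle a,N_t\rangle\bigr)\,dA_t. \tag{2}$$

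*Proof.* Let $Z$ be a vector field on $\mathbb R^{n+1}$. Pull back the $n$-form $\det(Z,\cdot,\dots,\cdot)$ to $[0,t]\times\Sigma$, apply Stokes' theorem, and differentiate in $t$. This gives
$$\frac d{dt}\int_\Sigma\langle Z,N_t\rangle\,dA_t=\int_\Sigma(\operatorname{div}Z)\,\langle\dot\psi_t,N_t\rangle\,dA_t+\int_{\partial\Sigma}\det{}_{\!\perp}(Z,\dot\psi_t)\,ds_t .$$
Here $\det_\perp$ is the determinant of the projections to the normal plane of the boundary, oriented by $(N_t,\nu_t)$. On $\Gamma_i$ we compute it in the basis $(\mathbf n_i,\bar\nu_t)$. Since $\langle\dot\psi_t,\mathbf n_i\rangle=0$, it equals $\langle Z,\mathbf n_i\rangle\langle\dot\psi_t,\bar\nu_t\rangle$.

For $Z(x)=x$ the right side is therefore $(n+1)V'(t)$. For $Z=a$ it is $-\sum_i\cos\theta_i\,W_i'(t)$. ∎

## 3. Proof of the Theorem

**The variation.** Put
$$Y=H\psi+N+a,\qquad B=H\,\mathrm{Id}-S,\qquad \psi_t=\psi+tY .$$
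On $\Gamma_i$ we have $\langle Y,\mathbf n_i\rangle=0+\cos\theta_i-\cos\theta_i=0$, so $\psi_t$ is a variation for small $|t|$. Since $H$ is constant, $dY=d\psi\circ B$, and hence $d\psi_t=d\psi\circ(\mathrm{Id}+tB)$. The operator $B$ is symmetric and trace-free, so
$$N_t=N,\qquad dA_t=\det(\mathrm{Id}+tB)\,dA=\Bigl(1-\tfrac12t^2|B|^2+O(t^3)\Bigr)dA. \tag{3}$$

**The volume.** Let $m=\int_\Sigma\langle Y,N\rangle\,dA$. Inserting (3) into (1) and into (2) gives, respectively,
$$V'(t)=m+O(t^2),\qquad V(t)=V(0)+\frac{m}{n+1}\,t+O(t^2).$$
The two values of $V'(0)$ must agree, so $m=0$. The first equation then gives
$$V(t)=V(0)+O(t^3). \tag{4}$$
By (2) we also have $0=m=(n+1)H\,V(0)+E(0)$, and $E(0)>0$ because $|a|<1$. Thus $H\ne0$ and $V(0)\ne0$.

**The energy.** By (4),
$$\lambda(t):=\bigl(V(0)/V(t)\bigr)^{1/(n+1)}=1+O(t^3).$$
Dilations preserve each $P_i$, so by (2) the family $\lambda(t)\psi_t$ is a variation with constant volume. By (2) and (3), its energy is
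$$\lambda(t)^nE(t)=E(0)-\frac{t^2}2\int_\Sigma\bigl(1+\langle a,N\rangle\bigr)|B|^2\,dA+O(t^3).$$
Since $1+\langle a,N\rangle>0$, stability forces $B\equiv0$. Then $Y$ is constant, and
$$\psi=\frac{Y-a}{H}-\frac NH$$
takes values in the sphere with centre $(Y-a)/H$ and radius $1/|H|$.

**The two special cases.** If $k=1$, then $|a|=|\cos\theta_1|<1$. So $\psi(\Sigma)$ is a piece of a sphere with boundary in $P_1$, that is, a spherical cap (see Remark 3).

For general $k$, let $G=(\langle\mathbf n_i,\mathbf n_j\rangle)$, let $\mu\in(0,1]$ be its least eigenvalue, and let $c=(\cos\theta_1,\dots,\cos\theta_k)$. Take $\delta=\arcsin\sqrt{\mu/k}$. If all $|\theta_i-\pi/2|<\delta$, then
$$|a|^2=\langle G^{-1}c,c\rangle\le\frac{|c|^2}\mu<\frac{k\sin^2\delta}{\mu}=1. \qquad ∎$$

## 4. Remarks

The first three remarks check that the hypotheses and conclusion agree with those of [13].

**1. Variations inside a container.** Suppose that $\psi$ maps the interior of $\Sigma$ into the interior of a domain $\mathcal B$ bounded by the $P_i$, and that $\psi(\Sigma)$ avoids the edges. Stability is then usually defined using only variations that stay in $\mathcal B$. Every variation does so for small $|t|$. Near $\Gamma_i$, this holds because $\langle\psi_t,\mathbf n_i\rangle$ vanishes on $\Gamma_i$ and has exterior conormal derivative close to $\sin\theta_i>0$. Away from the boundary it follows from compactness.

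**2. The index form.** Souam also states stability in the equivalent form $\mathcal I(f,f)\ge0$ whenever $\int_\Sigma f\,dA=0$, where
$$\mathcal I(f,f)=\int_\Sigma\bigl(|\nabla f|^2-|S|^2f^2\bigr)dA-\sum_i\cot\theta_i\int_{\Gamma_i}\langle S\nu,\nu\rangle f^2\,ds$$
and $\mathbf n_i=\cos\theta_i\,N+\sin\theta_i\,\nu$ on $\Gamma_i$. This implies stability in our sense by the standard formula on which that formulation rests: a volume-preserving variation with initial normal speed $f$ satisfies $\int_\Sigma f\,dA=0$ and $E''(0)=\mathcal I(f,f)$. See [11] and [1, §2.1].

That formula does not require $\psi(\Sigma)$ to lie in $\mathcal B$. It holds in any Riemannian container, and we may use $\Sigma\times(-\varepsilon,\varepsilon)$ with the flat metric pulled back by $(p,s)\mapsto\psi(p)+s(N(p)+a)$. For small $\varepsilon$ this map is an immersion, since $1+\langle a,N\rangle>0$, and it sends $\Gamma_i\times(-\varepsilon,\varepsilon)$ into $P_i$. As in Remark 1, every variation lifts to this container for small $|t|$. So the Theorem holds with either formulation of stability.

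**3. The piece of sphere is a cap when $k=1$.** The sphere meets $P_1$ transversally. A neighbourhood of a point $p\in\partial\Sigma$ is mapped into one of the two closed caps, say $C$. The component $K$ of $\psi^{-1}(C)$ containing $p$ is a compact $n$-manifold with boundary that covers $C$, so $\psi:K\to C$ is a diffeomorphism. The set $\partial K\cap\partial\Sigma$ is nonempty, open and closed in the connected manifold $\partial K\cong\mathbb S^{n-1}$. Hence $\partial K\subset\partial\Sigma$, so $K$ is open in $\Sigma$ and $K=\Sigma$.

**4. Souam's key identity.** The main work in [13] is to prove
$$\int_\Sigma|B|^2\langle\psi,N\rangle\,dA=0.$$
By (2) and (3), this integral equals $-(n+1)V''(0)$ along our line, so the identity is contained in (4). It holds because $\operatorname{tr}B=0$.

**5. Closed hypersurfaces.** With $\partial\Sigma=\emptyset$ and $a=0$, Section 3 proves the theorem of Barbosa and do Carmo. For the corresponding problem in a ball, where our straight line does not keep the boundary on the support, see Wang–Xia [14].
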